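\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{pf}{Proof}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gauss}[2]{\genfrac[]{0pt}1{#1}{#2}}

\begin{document}

\begin{frontmatter}
\title{The Size of a $Q$-Polynomial Association Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sch$ be a $Q$-polynomial association scheme with $d\geqslant3$ classes, vertex set $X$ and first multiplicity~$m$. The absolute bound gives $|X|\leqslant\binom{m+d}d$. We prove the reverse inequality $|X|\geqslant\bigl(m/(20d)^{20}\bigr)^{(d-2)/4}$, in which the coefficient $\frac14$ is best possible. For every $L$, only finitely many $Q$-polynomial schemes with $|X|\leqslant m^L$ have more than $4L+2$ classes. For $Q$-bipartite schemes with $d$ odd we find the exact exponent. Up to a factor depending only on $d$, the bipartite doubles of the Hermitian dual polar graphs are the smallest such schemes, and the double covers of the symplectic dual polar graphs are the smallest with two $Q$-polynomial orderings.
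\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

Delsarte's theory of codes and designs~\cite{PD} rests on two formally dual classes of association schemes. The $P$-polynomial schemes are the distance-regular graphs, and most of what is known about them~\cite{BCN,DKT} begins with counting paths. A $Q$-polynomial scheme is instead a highly regular finite subset $X$ of a sphere in $\R^m$. Its multiplicities $1=m_0,\;m=m_1,\;m_2,\ldots,m_d$ record the growth of the spaces of polynomial functions on~$X$. Bannai and Ito~\cite[p.312]{BI} conjectured that the two classes have the same primitive members once the number $d$ of classes is large. If so, $Q$-polynomial schemes with many classes ought to resemble the classical examples, such as the Hamming, Grassmann and dual polar schemes. It is a standing problem~\cite[\S18.2]{DKT} to decide which theorems on distance-regular graphs have $Q$-polynomial counterparts.

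Few structural results are known for all $Q$-polynomial schemes. Suzuki~\cite{SUZ} determined the possible second $Q$-polynomial orderings. Martin and Williford~\cite{MaW} showed that there are finitely many schemes for each $m\geqslant3$. Recently Greaves and Zhu~\cite{GZ} proved that the multiplicities are log-concave, settling the unimodality conjecture of Bannai and Ito. Examples with many classes which are not $P$-polynomial are also scarce. Two such families are the bipartite doubles of the Hermitian dual polar graphs~\cite{BI,MMW}, and the double covers of the symplectic dual polar graphs constructed by Moorhouse and Williford~\cite{MoW}.

A basic question is how the size of a $Q$-polynomial scheme depends on $d$ and~$m$. The absolute bound~\cite{PD,DGS} gives $|X|\leqslant\binom{m+d}d$. In the other direction, the results of~\cite{GZ} give $|X|\geqslant(d-1)m+2$, and we know of no earlier general bound which is superlinear in~$m$. For distance-regular graphs, the closest results known to us are Pyber's logarithmic bound on the diameter~\cite{Py}, and the theorem of Park, Koolen and Markowsky~\cite{PKM} that only finitely many graphs of large diameter and valency $k\geqslant3$ have a bounded ratio $k_2/k$.

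We show that the absolute bound always has the right exponent, up to a constant factor. Every $Q$-polynomial scheme with $d\geqslant3$, primitive or not, satisfies
\[|X|\geqslant\left(\frac{m}{(20d)^{20}}\right)^{(d-2)/4}\]
(Theorem~\ref{main}). This follows from a lower bound on the ratios $m_h/m_{h-1}$ whose constants do not depend on~$d$. As a consequence, only finitely many schemes with $|X|\leqslant m^L$ have more than $4L+2$ classes. The two families of double covers mentioned above show that the constant $4$ cannot be improved, and each of them turns out to be extremal in a precise sense. A $Q$-bipartite scheme with $d=2n+1$ has at least a constant times $m^{n^2/(2n-1)}$ vertices, which is the order of magnitude of the Hermitian family. If its splitting field is irrational, then it has at least a constant times $m^{(n+1)/2}$ vertices, which is the order of magnitude of the symplectic family. We do not settle the conjecture of Bannai and Ito on primitive schemes. What we prove is that the growth seen in the classical examples is forced by the $Q$-polynomial property alone.

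Section~\ref{prelim} fixes notation. In Section~\ref{sphere} we use the geometry of $X$ to keep the zeros of its orthogonal polynomials away from~$1$. Section~\ref{local} contains the inequality for Krein parameters on which the paper depends, and the general bound is deduced from it in Section~\ref{growth}. We treat $Q$-bipartite schemes in Section~\ref{bipartite}, and Section~\ref{exponent} describes what remains open about the optimal exponent.

\section{$Q$-polynomial schemes}\label{prelim}

We refer to \cite{BI} and \cite[Chapter~2]{BCN} for the standard facts below. Let $\Sch$ be a symmetric association scheme on $X$ with relations $R_0,\ldots,R_d$, adjacency matrices $A_k$ and valencies~$v_k$. Let $E_0,\ldots,E_d$ be its primitive idempotents, let $V_h\subseteq\R^X$ be the image of $E_h$, and put $m_h=\dim V_h$. The {\em Krein parameters\/} $q_{ij}^h\geqslant0$ are defined by $E_i\circ E_j=|X|^{-1}\sum_hq_{ij}^hE_h$.

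Throughout, $d\geqslant3$ and the ordering $E_0,\ldots,E_d$ is {\em $Q$-polynomial\/}: each $E_h$ is an entrywise polynomial of degree $h$ in~$E_1$. We put $m=m_1$, so that $m\geqslant2$. No intersection numbers will appear, so we omit the customary stars and write
\[c_h=q_{1,h-1}^h,\qquad a_h=q_{1,h}^h,\qquad b_h=q_{1,h+1}^h.\]
These satisfy $a_h+b_h+c_h=m$ and $m_hb_h=m_{h+1}c_{h+1}$, with $a_0=c_0=0$ and $c_1=1$.

The normalized columns of $E_1$ represent the vertices as unit vectors in $V_1$. Two vertices in relation $R_k$ have an inner product $t_k$ depending only on~$k$. These {\em cosines\/} are distinct, and we number the relations so that $1=t_0>t_1>\cdots>t_d$. For a real function $f$ on the set of cosines, put
\[\av{f}=\frac1{|X|}\sum_{k=0}^dv_kf(t_k).\]
Define polynomials $u_0,\ldots,u_d$ in $t$ by $u_0=1$ and
\begin{equation}\label{recurrence}
mt\,u_h=c_hu_{h-1}+a_hu_h+b_hu_{h+1}\qquad(0\leqslant h<d).
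\end{equation}
Thus $u_1=t$ and $u_h(1)=1$. The $u_h$ form a basis for the functions on the set of cosines.

\begin{proposition}\label{standard}
The polynomials $u_h$ have the following properties.
\begin{itemize}
\item[(i)] The entries of $|X|E_h$ on $R_k$ equal $m_hu_h(t_k)$, and $A_k$ acts on $V_h$ as the scalar $v_ku_h(t_k)$.
\item[(ii)] $\av{u_iu_j}=\delta_{ij}/m_i$. In particular the zeros of $u_h$ are real and less than $1$, and the largest zero increases with $h$.
\item[(iii)] On the set of cosines, $u_iu_j=\sum_h\pi_{ij}^hu_h$ where $\pi_{ij}^h=m_hq_{ij}^h/(m_im_j)$. These coefficients are nonnegative, have sum $1$, and vanish unless $|i-j|\leqslant h\leqslant i+j$.
\item[(iv)] $m(1-t)\sum_{i\leqslant h}m_iu_i=m_hb_h(u_h-u_{h+1})$ for $h<d$.\qed
\end{itemize}
\end{proposition}

We measure growth by the ratios
\[\rho_h=\frac{m_h}{m_{h-1}}=\frac{b_{h-1}}{c_h}\qquad(1\leqslant h\leqslant d).\]

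\begin{theorem}[Greaves and Zhu~\cite{GZ}]\label{GZ}
We have $m=\rho_1\geqslant\rho_2\geqslant\cdots\geqslant\rho_d$. Moreover $m_h\leqslant m_{h+1}$ and $m_h\leqslant m_{d-h}$ whenever $h<d/2$.\qed
\end{theorem}

\section{The spherical representation}\label{sphere}

In this section distances are Euclidean, so that vertices in relation $R_k$ are at distance $\sqrt{2-2t_k}$. The relation $R_1$ joins nearest neighbors.

\begin{lemma}\label{path}
From any vertex $x$ there is a path of length at most $d$ in the graph $(X,R_1)$ to a vertex at distance greater than $\sqrt2$ from $x$. In particular $1-t_1>1/d^2$.
\end{lemma}

\begin{pf}
The powers of $A_1$ lie in the Bose--Mesner algebra, so the pairs at any given graph distance form a union of relations. Hence the components of $(X,R_1)$ have diameter at most $d$, and the pairs lying in a common component form a union $\bigcup_{k\in K}R_k$ with $0,1\in K$. The matrix $\sum_{k\in K}A_k$ is block diagonal with all-one blocks, so its eigenvalues lie in $\{0,\sum_{k\in K}v_k\}$. Its eigenvalue on $V_1$ is $\sum_{k\in K}v_kt_k<\sum_{k\in K}v_k$, which must therefore vanish. Since $t_0=1$, we have $t_k<0$ for some $k\in K$. This gives the path, and the triangle inequality gives $d\sqrt{2-2t_1}>\sqrt2$.\qed
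\end{pf}

\begin{lemma}\label{flux}
For $0\leqslant h<d$ we have
\[b_h\geqslant\frac{m}{2d^2}\,\min\left\{1,\;\frac{m_{h+1}+\cdots+m_d}{m_h}\right\}.\]
\end{lemma}

\begin{pf}
Put $f=\sum_{i\leqslant h}m_iu_i$ and $N=m_0+\cdots+m_h$, so that $f(1)=\av{f^2}=N$. By Proposition~\ref{standard}(ii,iv),
\[\frac{m_hb_h}m=\av{(1-t)f^2}\geqslant(1-t_1)\left(N-\frac{N^2}{|X|}\right)\geqslant\frac{\min\{N,|X|-N\}}{2d^2}.\]
Since $N\geqslant m_h$, the result follows.\qed
\end{pf}

The next estimate depends on neither $d$ nor $m$. Its proof uses the fact that all balls of a given radius contain the same number of vertices, which prevents a polynomial of low degree from concentrating on a very small ball.

\begin{lemma}\label{zeros}
If $1\leqslant s\leqslant\lceil d/2\rceil$, then every zero $z$ of $u_s$ satisfies $1-z\geqslant(24s)^{-4}$.
\end{lemma}

\begin{pf}
Let $z$ be a zero and put $r_0=2\sqrt{1-z}$. Suppose, contrary to the assertion, that $r_0<1/(288s^2)$. Let $p$ be a scalar multiple of $u_s/(t-z)$ with $\av{p^2}=1$. Since $p$ has degree $s-1$, it is orthogonal to $u_s$, and so $\av{(t-z)p^2}=0$.

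Put $P(r)=p(1-r^2/2)$. Fix $x\in X$, and let $r(y)$ denote the distance from $x$ to $y$. The weights $P(r(y))^2/|X|$ form a probability distribution on $X$, under which $r(y)^2$ has mean $\av{(2-2t)p^2}=r_0^2/2$. Hence the ball $B=\{y:r(y)\leqslant r_0\}$ has weight greater than $\frac12$. On the other hand, expanding $p$ in $u_0,\ldots,u_{s-1}$ and using the Cauchy--Schwarz inequality and Theorem~\ref{GZ}, we see that the weight of $x$ is
\[\frac{p(1)^2}{|X|}\leqslant\frac{m_0+\cdots+m_{s-1}}{|X|}\leqslant\frac12.\]
So $B\neq\{x\}$, and nearest neighbors are at distance at most $r_0$. Moreover, if $M$ is the maximum of $|P|$ on $[0,\sqrt2]$, then
\begin{equation}\label{ball}
M^2|B|/|X|>\tfrac12.
\end{equation}

Markov's inequality states that a polynomial of degree $n$ which is bounded by $M$ on an interval of length $l$ has derivative bounded there by $2n^2M/l$. Since $\deg P<2s$, we get $|P'|\leqslant6s^2M$ on $[0,\sqrt2]$. Thus $|P|\geqslant M/2$ on some subinterval of length $1/(12s^2)$. As $24r_0<1/(12s^2)$, this subinterval contains eight disjoint closed intervals of length $3r_0$.

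Along the path of Lemma~\ref{path}, the distance from $x$ passes from $0$ to more than $\sqrt2$ in steps of size at most $r_0$. So the middle third of each of the eight intervals contains $r(y)$ for some vertex $y$. The ball of radius $r_0$ about $y$ has $|B|$ vertices, and their distances from $x$ all lie in that interval. The total weight is therefore at least $8(M/2)^2|B|/|X|$. By \eqref{ball} this exceeds $1$, a contradiction.\qed
\end{pf}

\section{An inequality for the Krein parameters}\label{local}

Fix $x\in X$, and let $e_x\in\R^X$ be its characteristic vector. Let $T$ be the diagonal matrix with $T_{yy}=t_k$ for $(x,y)\in R_k$. Thus $mT$ is the dual adjacency matrix of Terwilliger~\cite{Ter}. By Proposition~\ref{standard}(i),
\begin{equation}\label{zonal}
m_hu_h(T)\one=|X|E_he_x\quad\mbox{and}\quad\sum_{h=0}^dm_hu_h(T)=|X|e_xe_x^\top,
\end{equation}
where $\one$ is the all-one vector. We write $\|M\|^2=\tr(M^\top M)$ for matrices as well as vectors. The next lemma is a form of Terwilliger's triple product relations~\cite{Ter}.

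\begin{lemma}\label{norms}
If $f=\sum_h\varphi_hm_hu_h$ with $\varphi_h\in\R$, then
\[\|E_if(T)E_j\|^2=m_im_j\sum_h\pi_{ij}^h\varphi_h^2.\]
In particular $E_iu_h(T)E_j=0$ whenever $q_{ij}^h=0$.
\end{lemma}

\begin{pf}
By \eqref{zonal}, the diagonal of $f(T)$ is the vector $\xi=|X|\sum_h\varphi_hE_he_x$. Since $\|E_he_x\|^2=m_h/|X|$, we have
\[\tr\bigl(E_if(T)E_jf(T)\bigr)=\xi^\top(E_i\circ E_j)\xi=\sum_hq_{ij}^hm_h\varphi_h^2,\]
as required.\qed
\end{pf}

The following is the dual of a familiar computation with the local eigenvalues of a distance-regular graph; compare~\cite{GT}.

\begin{lemma}\label{directions}
There are orthonormal vectors $y_1,\ldots,y_{m-1}\in V_1$, and polynomials $w_1,\ldots,w_{m-1}$ of degree at most $2$ with $w_\nu(1)=0$ and $\av{w_\nu}=1$, such that
\[y_\mu^\top f(T)y_\nu=\delta_{\mu\nu}\av{fw_\nu}\]
for every function $f$ on the set of cosines. If $a_1=0$, then every $w_\nu$ equals $\frac{m}{m-1}(1-t^2)$.
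\end{lemma}

\begin{pf}
By \eqref{recurrence} and \eqref{zonal}, the vector $T\one$ is a nonzero multiple of $E_1e_x$, and it is an eigenvector of the symmetric matrix $mE_1TE_1$ with eigenvalue $a_1$. Its orthogonal complement in $V_1$ is $U=\{y\in V_1:e_x^\top y=0\}$. Choose an orthonormal basis $y_1,\ldots,y_{m-1}$ of $U$ consisting of eigenvectors of $mE_1TE_1$, with eigenvalues $\eta_1,\ldots,\eta_{m-1}$.

Consider the numbers $y_\mu^\top m_hu_h(T)y_\nu$. For $h=0$ and $h=1$ they equal $\delta_{\mu\nu}$ and $\eta_\nu\delta_{\mu\nu}$. For $h\geqslant3$ they vanish by Lemma~\ref{norms}. Their sum over all $h$ is zero by \eqref{zonal}, so for $h=2$ the value is $-(1+\eta_\nu)\delta_{\mu\nu}$. Since $f=\sum_h\av{fu_h}m_hu_h$, the required identity holds with
\[w_\nu=1+\eta_\nu u_1-(1+\eta_\nu)u_2.\]
Clearly $w_\nu(1)=0$ and $\av{w_\nu}=1$. If $a_1=0$, then $E_1TE_1=0$ by Lemma~\ref{norms}, so $\eta_\nu=0$; and \eqref{recurrence} gives $u_2=(mt^2-1)/(m-1)$.\qed
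\end{pf}

Thus the vectors $y_\nu$ generate $m-1$ mutually orthogonal $T$-invariant subspaces. Each of them contributes to the norms computed in Lemma~\ref{norms}, and adding the contributions gives our basic inequality. It requires no thinness assumption on the Terwilliger algebra.

\begin{theorem}\label{basic}
Let $1\leqslant i,j\leqslant d$, and let $\Phi$ be any linear functional on the real functions on the set of cosines. Then
\[\left(\sum_{\nu=1}^{m-1}\bigl|\Phi(u_{i-1}u_{j-1}w_\nu)\bigr|^{2/3}\right)^{\!3}\leqslant m^2\sum_{i'=i-2}^{i}\;\sum_{j'=j-2}^{j}\frac{m_{i'}m_{j'}}{m_{i-1}m_{j-1}}\sum_{h=0}^d\pi_{i'j'}^h\Phi(u_h)^2,\]
where terms with a negative index are omitted.
\end{theorem}

\begin{pf}
Put $f=\sum_h\Phi(u_h)m_hu_h$, so that $\Phi(g)=\av{fg}$ for every $g$. Define
\[\xi_\nu=u_{i-1}(T)y_\nu,\qquad\zeta_\nu=u_{j-1}(T)y_\nu,\qquad M=\sum_{i'=i-2}^i\;\sum_{j'=j-2}^jE_{i'}f(T)E_{j'}.\]
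Lemma~\ref{norms} shows that $\xi_\nu\in V_{i-2}+V_{i-1}+V_i$ and $\zeta_\nu\in V_{j-2}+V_{j-1}+V_j$. Hence by Lemma~\ref{directions},
\[\xi_\nu^\top M\zeta_\nu=\xi_\nu^\top f(T)\zeta_\nu=\Phi(u_{i-1}u_{j-1}w_\nu).\]
The same lemma shows that the $\xi_\nu$ are mutually orthogonal. So the matrices $\xi_\nu\zeta_\nu^\top$ are mutually orthogonal for the trace inner product, and by Bessel's inequality we may write
\[|\xi_\nu^\top M\zeta_\nu|=\kappa_\nu\|\xi_\nu\|\,\|\zeta_\nu\|\quad\mbox{with}\quad\kappa_\nu\geqslant0,\quad\sum_\nu\kappa_\nu^2\leqslant\|M\|^2.\]
(Take $\kappa_\nu=0$ if $\xi_\nu$ or $\zeta_\nu$ vanishes.) Since $E_1$ has constant diagonal $m/|X|$,
\[\sum_\nu\|\xi_\nu\|^2\leqslant\tr\bigl(E_1u_{i-1}(T)^2\bigr)=m\av{u_{i-1}^2}=\frac{m}{m_{i-1}},\]
and likewise $\sum_\nu\|\zeta_\nu\|^2\leqslant m/m_{j-1}$. H\"older's inequality for three factors now gives
\[\Bigl(\sum_\nu|\xi_\nu^\top M\zeta_\nu|^{2/3}\Bigr)^3\leqslant\sum_\nu\kappa_\nu^2\,\sum_\nu\|\xi_\nu\|^2\,\sum_\nu\|\zeta_\nu\|^2\leqslant\frac{m^2\|M\|^2}{m_{i-1}m_{j-1}}.\]
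The summands of $M$ are mutually orthogonal, and Lemma~\ref{norms} gives their norms.\qed
\end{pf}

\section{The growth of the multiplicities}\label{growth}

The polynomials $w_\nu$ are not in general determined by the parameters of $\Sch$. We therefore need a functional which is bounded on the $u_h$ and which does not nearly annihilate too many of the products $u_{i-1}u_{j-1}w_\nu$, whatever the $w_\nu$ may be. Evaluation at a point close to $1$ has both properties.

\begin{theorem}\label{ratios}
Let $i,j\geqslant1$ and suppose that $s=i+j\leqslant\lceil d/2\rceil$. Then
\[\frac{m_i}{m_{i-1}}\cdot\frac{m_j}{m_{j-1}}\geqslant\frac{m}{(30s)^{20}}.\]
\end{theorem}

\begin{pf}
Put $\delta=(24s)^{-4}/(2s)$. For $h\leqslant s$ we have $u_h(t)=\prod_z(t-z)/(1-z)$, where $z$ runs over the zeros of $u_h$. By Lemma~\ref{zeros} and Proposition~\ref{standard}(ii), each of these satisfies $1-z\geqslant2s\delta$. Hence for both choices of $\tau\in\{1-\delta,1+\delta\}$,
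\begin{equation}\label{bounded}
\tfrac12\leqslant\bigl(1-\tfrac1{2s}\bigr)^s\leqslant u_h(\tau)\leqslant\bigl(1+\tfrac1{2s}\bigr)^s\leqslant\sqrt3\qquad(0\leqslant h\leqslant s).
\end{equation}

Since $w_\nu(1)=0$, we may write $w_\nu=\alpha_\nu(1-t)+\beta_\nu(1-t)^2$. Then
\[1=\av{w_\nu}=\alpha_\nu+\bigl(1+\tfrac1m\bigr)\beta_\nu,\]
and so $|\alpha_\nu|+|\beta_\nu|\geqslant\frac23$. For at least one of the two choices of $\tau$ we have
\begin{equation}\label{large}
|w_\nu(\tau)|=|\alpha_\nu|\delta+|\beta_\nu|\delta^2\geqslant\tfrac23\delta^2.
\end{equation}
Fix $\tau$ so that \eqref{large} holds for at least $(m-1)/2\geqslant m/4$ values of $\nu$.

Define $\Phi(u_h)=u_h(\tau)$ for $h\leqslant s$, and $\Phi(u_h)=0$ for $h>s$. Then $\Phi(g)=g(\tau)$ for every polynomial $g$ of degree at most $s$, and in particular for $g=u_{i-1}u_{j-1}w_\nu$. By \eqref{bounded} and \eqref{large}, we have $|\Phi(u_{i-1}u_{j-1}w_\nu)|\geqslant\delta^2/6$ for at least $m/4$ values of~$\nu$.

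Now apply Theorem~\ref{basic}. On its right side there are at most nine pairs $(i',j')$. For each of them $m_{i'}m_{j'}\leqslant m_im_j$ by Theorem~\ref{GZ}, and the inner sum is at most $3$ by \eqref{bounded} and Proposition~\ref{standard}(iii). Therefore
\[\Bigl(\frac m4\Bigr)^3\frac{\delta^4}{36}\leqslant27m^2\rho_i\rho_j.\]
Finally $\delta^{-4}=16\cdot24^{16}s^{20}$, and $64\cdot36\cdot27\cdot16\cdot24^{16}<10^6\cdot24^{16}<30^{20}$.\qed
\end{pf}

We can now prove the lower bound stated in the introduction.

\begin{theorem}\label{main}
Every $Q$-polynomial association scheme with $d\geqslant3$ classes and first multiplicity $m$ satisfies
\[m_h\geqslant\left(\frac{m}{(30h+30)^{20}}\right)^{h/2}\qquad\mbox{for\ }1\leqslant h<d/2,\]
and hence
\[|X|\geqslant\left(\frac{m}{(20d)^{20}}\right)^{(d-2)/4}.\]
When $d$ is odd, the last exponent may be replaced by $(d-1)/4$.
\end{theorem}

\begin{pf}
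We have $m_h^2=\prod_{i=1}^h\rho_i\rho_{h+1-i}$, and Theorem~\ref{ratios} applies to each factor with $s=h+1\leqslant\lceil d/2\rceil$. This proves the first assertion. For the others we may assume that $m\geqslant(20d)^{20}$. Take $h=\lceil d/2\rceil-1$, and note that $30h+30\leqslant15(d+1)\leqslant20d$.\qed
\end{pf}

We have not tried to optimize the factor $(20d)^{20}$. Some power of $d$ is needed, because the $d$-cube has $m=d$ and $|X|=2^d$.

\begin{corollary}\label{finite}
For every real $L>0$, there are only finitely many $Q$-polynomial association schemes with $|X|\leqslant m^L$ and $d>4L+2$.
\end{corollary}

\begin{pf}
Put $h=\lfloor2L\rfloor+1$. Then $h\leqslant2L+1<d/2$, so Theorem~\ref{main} gives
\[m^L\geqslant m_h\geqslant\bigl(m/(30h+30)^{20}\bigr)^{h/2}.\]
Since $h/2>L$, this bounds $m$, and therefore $|X|$, in terms of $L$.\qed
\end{pf}

The case $i=j=2$ of Theorem~\ref{ratios} yields a $Q$-polynomial counterpart of the theorem of Park, Koolen and Markowsky~\cite{PKM}, with a power saving.

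\begin{corollary}\label{second}
If $d\geqslant7$ then $m_2\geqslant120^{-10}m^{3/2}$. For every $C$, there are only finitely many $Q$-polynomial association schemes with $d\geqslant7$, $m\geqslant3$ and $m_2\leqslant Cm$.
\end{corollary}

\begin{pf}
Theorem~\ref{ratios} gives $\rho_2^2\geqslant m/120^{20}$. So $m_2\leqslant Cm$ bounds $m$, and by~\cite{MaW} there are finitely many $Q$-polynomial schemes for each $m\geqslant3$.\qed
\end{pf}

\section{$Q$-bipartite schemes}\label{bipartite}

In this section $d=2n+1$ and $\Sch$ is {\em $Q$-bipartite\/}, meaning that $a_h=0$ for all $h$. The set of cosines is then symmetric about $0$, and $u_h(-t)=(-1)^hu_h(t)$. We write $F\gtrsim G$ if $F\geqslant cG$ for some $c>0$ depending only on~$d$.

We first record the sizes of the two families of double covers. In each case $m$ is found from $1/m=\av{t^2}$ by the $q$-binomial theorem.

The bipartite double of the Hermitian dual polar graph of type $^2\!A_{2n-1}(q)$ is $Q$-bipartite with $2n+1$ classes~\cite{BI,MMW}. Its cosines are $\pm q^{-k}$ for $0\leqslant k\leqslant n$, each with valency $q^{k^2}\gauss nk_{q^2}$. Hence, as $q\to\infty$,
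\begin{equation}\label{hermitian}
m=\frac{q^{2n}+q}{q+1},\qquad|X|=2\prod_{i=1}^n(q^{2i-1}+1)\sim2m^{n^2/(2n-1)}.
\end{equation}

The scheme of Moorhouse and Williford~\cite{MoW}, defined for prime powers $q\equiv1$ mod~$4$, is $Q$-bipartite with $2n+1$ classes and has two $Q$-polynomial orderings. Its splitting field is irrational when $q$ is not a square. For either ordering the cosines are $\pm q^{-k/2}$ for $0\leqslant k\leqslant n$, each with valency $q^{k(k+1)/2}\gauss nk_q$. Hence
\begin{equation}\label{symplectic}
m=\frac{q^n+1}2,\qquad|X|=2\prod_{i=1}^n(q^i+1)\sim2(2m)^{(n+1)/2}.
\end{equation}

To show that both exponents are optimal, we apply Theorem~\ref{basic} to functionals supported on a single $u_h$. Part~(ii) of the next lemma says that $c_n\gtrsim c_ic_{n+1-i}$. For $i=2$ it is analogous to an inequality of Curtin~\cite{Cu} for bipartite distance-regular graphs.

\begin{lemma}\label{two}
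Suppose that $n\geqslant2$ and $1\leqslant i,j\leqslant n$.
\begin{itemize}
\item[(i)] If $i+j=n+2$, then $\rho_i\rho_j\gtrsim b_{n+1}$.
\item[(ii)] If $i+j=n+1$, then $\rho_i\rho_j\gtrsim m\rho_n$.
\end{itemize}
\end{lemma}

\begin{pf}
By the last assertion of Lemma~\ref{directions}, Theorem~\ref{basic} becomes
\begin{equation}\label{special}
(m-1)\,\Phi\bigl((1-t^2)u_{i-1}u_{j-1}\bigr)^2\leqslant\sum_{i',j'}\frac{m_{i'}m_{j'}}{m_{i-1}m_{j-1}}\sum_h\pi_{i'j'}^h\Phi(u_h)^2.
\end{equation}
Let $\lambda_h=m^h/(b_0b_1\cdots b_{h-1})$ be the leading coefficient of $u_h$. By Lemma~\ref{flux} and Theorem~\ref{GZ}, we have $b_h\gtrsim m$ for $h\leqslant n$. So $1\leqslant\lambda_h\lesssim1$ for $h\leqslant n+1$. Put $s=i+j$.

(i) Let $\Phi(g)$ be the coefficient of $u_s$ in $g$. Only the pair $(i',j')=(i,j)$ contributes to \eqref{special}, which reads
\[(m-1)\left(\frac{\lambda_{i-1}\lambda_{j-1}}{\lambda_s}\right)^{\!2}\leqslant\rho_i\rho_j\frac{\lambda_i\lambda_j}{\lambda_s}.\]
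Thus $\rho_i\rho_j\gtrsim m/\lambda_{n+2}=b_{n+1}/\lambda_{n+1}\gtrsim b_{n+1}$.

(ii) Equality holds if $i=1$ or $j=1$. If $\rho_n<2n$, the assertion follows from Theorem~\ref{ratios}. So assume that $i,j\geqslant2$ and $\rho_n\geqslant2n$. By \eqref{recurrence}, the monic polynomials $f_h=u_h/\lambda_h$ have the form
\[f_h=t^h-e_ht^{h-2}+\cdots,\qquad e_h=\sum_{k=1}^{h-1}\frac{b_{k-1}c_k}{m^2}.\]
For $k\leqslant n$ we have $b_{k-1}c_k/m^2\leqslant1/\rho_k\leqslant1/\rho_n$. Hence $0\leqslant e_h\leqslant n/\rho_n\leqslant\frac12$ for $h\leqslant s$. Comparing coefficients gives
\begin{align*}
f_if_j&=f_s+(e_s-e_i-e_j)f_{s-2}+\cdots,\\
(1-t^2)f_{i-1}f_{j-1}&=-f_s+(1+e_{i-1}+e_{j-1}-e_s)f_{s-2}+\cdots,
\end{align*}
where the omitted terms have degree less than $s-2$.

Let $\Phi(g)$ be the coefficient of $u_{s-2}$ in $g$. By the second expansion, the left side of \eqref{special} is $\gtrsim m$. By parity, the only pairs contributing to the right side have $i'+j'\in\{s-2,s\}$. The first expansion shows that $\pi_{ij}^{s-2}\lesssim1/\rho_n$, so the pair $(i,j)$ contributes $\lesssim\rho_i\rho_j/\rho_n$. The pairs $(i,j{-}2)$, $(i{-}1,j{-}1)$ and $(i{-}2,j)$ contribute at most $\rho_i/\rho_{j-1}$, $1$ and $\rho_j/\rho_{i-1}$ respectively. Each of these is at most $\rho_i\rho_j/\rho_n$, because $\rho_1\geqslant\cdots\geqslant\rho_n\geqslant1$. Hence $m\lesssim\rho_i\rho_j/\rho_n$.\qed
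\end{pf}

We will also use the inequality
\begin{equation}\label{middle}
m_{n+1}\leqslant m_n+m_{n+2},
\end{equation}
which follows from $m\,m_{n+1}=m_{n+1}(c_{n+1}+b_{n+1})=m_nb_n+m_{n+2}c_{n+2}$.

\begin{theorem}\label{hermitian_extremal}
Every $Q$-bipartite scheme with $2n+1$ classes satisfies
\[|X|\gtrsim m^{n^2/(2n-1)}.\]
The bipartite doubles of the Hermitian dual polar graphs attain this bound up to a constant factor.
\end{theorem}

\begin{pf}
The bound is trivial for $n=1$, so let $n\geqslant2$. Theorem~\ref{GZ} gives $m_{n+2}\geqslant m_{n-1}$, so by \eqref{middle},
\[\frac{m_{n+2}}{m_{n+1}}\geqslant\frac{m_{n+2}}{m_n+m_{n+2}}\geqslant\frac{m_{n-1}}{m_n+m_{n-1}}\geqslant\frac1{2\rho_n}.\]
Lemma~\ref{flux} therefore gives $b_{n+1}\gtrsim m/\rho_n$. Multiply the inequalities of Lemma~\ref{two}(i) for $2\leqslant i\leqslant n$, and those of Lemma~\ref{two}(ii) for $1\leqslant i\leqslant n$. This yields
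\[m_n^2\gtrsim m^{n+1}\rho_n^{-(n-1)}\qquad\mbox{and}\qquad m_n^2\gtrsim m^n\rho_n^n.\]
The $n$th power of the first inequality, times the $(n-1)$st power of the second, is $m_n^{4n-2}\gtrsim m^{2n^2}$. The last assertion is \eqref{hermitian}.\qed
\end{pf}

For the second family we use Suzuki's theorem~\cite{SUZ}. It states that if $m>2$, then a second $Q$-polynomial ordering must begin in one of the following ways:
\begin{gather*}
E_0,E_2,E_4,\ldots;\qquad E_0,E_d,E_1,\ldots;\qquad E_0,E_d,E_2,\ldots;\\
E_0,E_{d-1},E_2,\ldots;\qquad E_0,E_5,E_3,\ldots\mbox{\ (with $d=5$)}.
\end{gather*}

\begin{theorem}\label{symplectic_extremal}
Let $\Sch$ be $Q$-bipartite with $2n+1$ classes. Suppose that $\Sch$ has a second $Q$-polynomial ordering whose first multiplicity is at least $m$; this is the case whenever the splitting field is irrational. Then
\[|X|\gtrsim m^{(n+1)/2}.\]
The double covers of the symplectic dual polar graphs attain this bound up to a constant factor.
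\end{theorem}

\begin{pf}
A nontrivial automorphism of the splitting field permutes the idempotents nontrivially and preserves their ranks. It therefore carries the given ordering to a second $Q$-polynomial ordering with the same first multiplicity. This justifies the remark in the statement.

For the bound we may assume that $n\geqslant2$ and $m>2$. Let the second ordering begin $E_0,E_g,E_h$. The function $u_g$ takes distinct values at the cosines $1$ and $-1$, so $g$ is odd. The even function $u_g^2$ is a linear combination of $1$, $u_g$ and $u_h$ which involves $u_h$, so $h$ is even. Suzuki's theorem now forces $g=d$ and $h=2$. Thus $u_d^2=\alpha+\beta t^2$ on the set of cosines, for some $\alpha,\beta\in\R$. Evaluating at $1$ and averaging gives $\alpha+\beta=1$ and $\alpha+\beta/m=1/m_d$. Since $m_d\geqslant m$, we get $1\leqslant\beta\leqslant2$ and $\alpha\leqslant0$. Hence $u_d^2\leqslant2t^2$ on the set of cosines.

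Put $N=m_{n+2}+\cdots+m_d$. By Proposition~\ref{standard}(iii), the product $u_du_{n-1}$ is a convex combination of $u_{n+2},\ldots,u_d$. The Cauchy--Schwarz inequality therefore gives $\av{u_d^2u_{n-1}^2}\geqslant1/N$. On the other hand, \eqref{recurrence} gives
\[\av{t^2u_{n-1}^2}=\frac{b_{n-1}^2}{m^2m_n}+\frac{c_{n-1}^2}{m^2m_{n-2}}\leqslant\frac1{m_n}+\frac{m_{n-2}}{m_{n-1}^2}\leqslant\frac2{m_n},\]
where we used $c_{n-1}/m\leqslant m_{n-2}/m_{n-1}$ and then Theorem~\ref{GZ}. It follows that $m_n\leqslant4N$.

By \eqref{middle} we now have $m_{n+1}\leqslant5N$, so $b_{n+1}\gtrsim m$ by Lemma~\ref{flux}. Multiplying the inequalities of Lemma~\ref{two}(i) for $2\leqslant i\leqslant n$ gives $(m_n/m)^2\gtrsim m^{n-1}$, which is the required bound. The last assertion is \eqref{symplectic}.\qed
\end{pf}

\section{The optimal exponent}\label{exponent}

Let $\gamma(d)$ be the lower limit of $\log|X|/\log m$ over all $Q$-polynomial schemes with $d$ classes, as $m\to\infty$. The dual polar graph of type $D_d(q)$ is $Q$-polynomial, with $|X|\sim2q^{d(d-1)/2}$ and $m\sim q^{2d-3}$ as $q\to\infty$; see \cite[\S9.4]{BCN}. Together with \eqref{hermitian} and Theorem~\ref{main}, this gives
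\begin{align*}
\frac{d-1}4&\leqslant\gamma(d)\leqslant\frac{(d-1)^2}{4(d-2)}&&\mbox{for odd $d\geqslant3$};\\
\frac{d-2}4&\leqslant\gamma(d)\leqslant\frac{d(d-1)}{4d-6}&&\mbox{for even $d\geqslant4$}.
\end{align*}
Thus $|\gamma(d)-d/4|\leqslant\frac12$ for every $d\geqslant3$, and the bound $4L+2$ in Corollary~\ref{finite} is optimal up to an additive constant.

We do not know whether the upper bounds displayed above are the true values. Theorem~\ref{hermitian_extremal} shows that for odd $d$, a family with a smaller exponent could not be $Q$-bipartite. The first undecided case is $d=4$: must a $4$-class $Q$-polynomial scheme have at least a constant times $m^{6/5}$ vertices?

\end{document}
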